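\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{The Yuan scheme and the scheme of $p$-bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset C$ be a Galois extension of exponent one. We give a short proof of the theorem of del Buey de Andr\'es, Sulca and Villamayor that the Galois subextensions $B\subset C$ of a given rank are parametrized by a smooth quasi-projective $A$-scheme, the {\em Yuan scheme}, with irreducible fibers of explicit dimension. The proof rests on one observation: the scheme of $p$-bases of $C$ is open both in a vector bundle over $\Spec(A)$ and in a vector bundle over the scheme of subalgebras of $C$. The theorems of Harper and Andr\'e are not needed. As an independent complement, we give an elementary proof of Andr\'e's theorem.
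\end{abstract}

\maketitle

\section{Introduction}

We fix a prime $p$ and work with commutative unital $\mb F_p$-algebras.

Following Yuan \cite{Yuan70}, a ring extension $A\subset C$ is {\em Galois of exponent one} if $C^p\subset A$, the $A$-module $C$ is finite projective, and $C_\p$ has a $p$-basis over $A_\p$ for every prime $\p\subset A$. When all these $p$-bases have $n$ elements, $n$ is called the {\em differential rank}. For such an extension and for $0\le r\le n$, del Buey de Andr\'es, Sulca and Villamayor \cite{BSV} defined the {\em Yuan functor} $\Y^r_{C/A}$. Its points over an $A$-algebra $R$ are the $R$-subalgebras of $C\otimes_AR$ over which $C\otimes_AR$ is Galois of differential rank $r$. Their main result \cite[Theorems 4.9, 4.11 and 4.12]{BSV} is the following: {\em $\Y^r_{C/A}$ is represented by a quasi-projective $A$-scheme, locally closed in a Grassmannian of $C$; this scheme is smooth over $A$, with irreducible fibers of dimension $(p^n-p^{n-r})(n-r)$; it is irreducible if $\Spec(A)$ is; and for a split extension of a field it is a homogeneous space under the automorphisms of $C$ that preserve the maximal ideal}.

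The proof in \cite{BSV}, which is the only one we know of, has three stages. First, the Galois condition is replaced by projectivity. This uses Harper's structure theorem for differentiably simple rings \cite{Harper61,Yuan64} and a theorem of Andr\'e \cite{Andre91}, which is deduced from a result of Kunz on complete intersections \cite{Kunz74}. Next, projectivity is shown to be a locally closed condition, by Noetherian approximation and Fitting ideals. Finally, the geometric properties are obtained by splitting the extension, computing automorphism group schemes, forming a quotient and descending.

The purpose of this note is to prove the whole statement without these tools. In Section \ref{sec: bases}, we note that the ordered $p$-bases of $C$ form an open subscheme $\mc P$ of a vector bundle over $\Spec(A)$. In Section \ref{sec: Yuan}, we set $s=n-r$ and consider the morphism
\[
\pi\colon\mc P\to\mc S,\qquad (z_1,\ldots,z_n)\mapsto R[z_{r+1},\ldots,z_n],
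\]
to the projective scheme $\mc S$ of subalgebras of rank $p^s$. A comparison of ranks shows that $\mc P$ is also open in a vector bundle over $\mc S$. Hence $\pi$ has open image, and linear algebra identifies this image with the Yuan functor (Theorem \ref{th: existence}). Smoothness and irreducibility are inherited from $\mc P$, and the dimension is the difference of the ranks of the two bundles (Theorem \ref{th: smooth}). Homogeneity is then a consequence (Theorem \ref{th: homogeneous}).

The model for this argument is the classical description of a Grassmannian by frames. Its closest precedent is the orbit map of \cite[Theorem 4.11]{BSV}, which is the restriction of $\pi$, in the split case, to $p$-bases without constant terms. The gain comes from using a map that exists for every Galois extension, and from using it to construct the Yuan scheme. The two auxiliary schemes are of familiar kinds: see \cite{ABHS,FRW} for schemes of generators of an algebra, and \cite{Ishii80,Sistko} for schemes of subalgebras.

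Section \ref{sec: flat} plays no part in the proof of the main result. There we give the elementary proof of Andr\'e's theorem asked for in \cite[Remark 2.11]{BSV}, by means of a lemma from modular representation theory.

\subsection{Notation and conventions}
For an $A$-module $M$ and an $A$-algebra $R$ we put $M_R:=M\otimes_AR$, and we use the same notation for the base change of a scheme. An $A$-scheme is identified with its functor of points on $A$-algebras. A {\em geometric point} of $R$ is a homomorphism $R\to k$ to an algebraically closed field.

If $\ms F$ is a finite locally free sheaf on a scheme $X$, then $\mb V(\ms F)\to X$ denotes the vector bundle whose sections are those of $\ms F$. Locally on $X$ it is an affine space. So the projection is smooth and open, and $\mb V(\ms F)$ is irreducible if $X$ is.

We use two further standard facts. If $M$ is a finite projective $A$-module, the direct summands of $M_R$ of a fixed rank are the $R$-points of a projective $A$-scheme of finite presentation, the Grassmannian \cite[Chapter 8]{GW}. An $A$-scheme $X$ is smooth if and only if it is locally of finite presentation and $X(R)\to X(R/N)$ is onto for every $A$-algebra $R$ and every ideal $N\subset R$ with $N^2=0$ \cite[17.1.1 and 17.3.1]{EGA}.

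\section{The scheme of $p$-bases}\label{sec: bases}

In this section we recall the definitions, describe the $p$-bases of a geometric fiber, and introduce the scheme $\mc P$.

\begin{definition}
Let $A\subset C$ be a ring extension with $C^p\subset A$. A tuple $z=(z_1,\ldots,z_n)$ of elements of $C$ is a {\em $p$-basis} of $C$ over $A$ if the $p^n$ {\em reduced monomials} $z_1^{\alpha_1}\cdots z_n^{\alpha_n}$, $0\le\alpha_i<p$, form a basis of the $A$-module $C$. The extension is {\em Galois of differential rank $n$} if $C$ is a finite projective $A$-module and, for every $\p\in\Spec(A)$, the ring $C_\p$ has a $p$-basis of $n$ elements over $A_\p$.
\end{definition}

From now on, $A\subset C$ is Galois of differential rank $n$. No finiteness condition is imposed on $A$. For every $A$-algebra $R$, the $R$-module $C_R$ is projective of rank $p^n$, and the $p$-th power of any element of $C_R$ lies in $R$.

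Let $A\to k$ be a geometric point. It factors through some $A_\p$, so $C_k$ has a $p$-basis $x_1,\ldots,x_n$ over $k$. Subtracting from $x_i$ the $p$-th root in $k$ of $x_i^p$, we see that $C_k$ is isomorphic to
\begin{equation}\label{eq: truncated}
T=k[X_1,\ldots,X_n]/\langle X_1^p,\ldots,X_n^p\rangle .
\end{equation}
For any field $k$, we have $T=k\oplus\m$, where $\m$ is a nilpotent ideal and $\dim_k\m/\m^2=n$. In particular, every $k$-subalgebra of $T$ is local. We denote by
\[
d\colon T\to\m/\m^2
\]
the map taking an element to its linear part. It is a surjective $k$-derivation.

\begin{lemma}\label{lem: linear parts}
A subset $Z\subset T$ generates the $k$-algebra $T$ if and only if $d(Z)$ spans $\m/\m^2$. A tuple $(z_1,\ldots,z_n)$ is a $p$-basis of $T$ over $k$ if and only if $dz_1,\ldots,dz_n$ is a basis of $\m/\m^2$.
\end{lemma}

\begin{proof}
By the Leibniz rule, $d(k[Z])$ is the span of $d(Z)$, which gives one implication. For the other, subtract constants so that $Z\subset\m$. If $Z$ spans $\m/\m^2$, then the products of $i$ elements of $Z$ span $\m^i/\m^{i+1}$ for each $i$, and $k[Z]=T$ since $\m$ is nilpotent. Finally, $z_1,\ldots,z_n$ generate $T$ exactly when their $p^n$ reduced monomials span $T$, and $\dim_kT=p^n$.
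\end{proof}

Let $\mc V:=\mb V(C^{\oplus n})$. This is a vector bundle of rank $np^n$ over $\Spec(A)$, whose $R$-points are the $n$-tuples of elements of $C_R$. Let $\mc P(R)\subset\mc V(R)$ be the set of those tuples that are $p$-bases of $C_R$ over $R$.

\begin{lemma}\label{lem: P}
$\mc P$ is a quasi-compact open subscheme of $\mc V$, and $\mc P\to\Spec(A)$ is surjective.
\end{lemma}

\begin{proof}
A tuple is a $p$-basis if and only if the exterior product of its reduced monomials generates the invertible module $\bigwedge^{p^n}C_R$. So $\mc P$ is the non-vanishing locus of a section of a line bundle on the affine scheme $\mc V$. Surjectivity holds because $\mc P(A_\p)\neq\emptyset$ for all $\p$.
\end{proof}

\section{The Yuan scheme}\label{sec: Yuan}

We fix $0\le r\le n$ and put $s:=n-r$. In this section we show that the Yuan functor is the open image of $\mc P$ in a projective scheme, and we read off its geometry from that of $\mc P$.

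\begin{definition}[{\cite[Definition 4.1]{BSV}}]
For an $A$-algebra $R$, let $\Y(R)=\Y^r_{C/A}(R)$ be the set of $R$-subalgebras $B\subset C_R$ such that $B\subset C_R$ is Galois of differential rank $r$. A homomorphism $R\to R'$ acts by $B\mapsto B_{R'}$.
\end{definition}

\subsection{Subalgebras of rank $p^s$}
Let $\mc S(R)$ be the set of $R$-subalgebras of $C_R$ that are direct summands of rank $p^s$ as $R$-modules. On the Grassmannian of direct summands of $C$ of rank $p^s$, let $\ms C$ be the pullback of $C$ and let $\ms B\subset\ms C$ be the universal subbundle. Then $\mc S$ is the zero scheme of the two maps of finite locally free sheaves
\[
\mc O\to\ms C/\ms B,\qquad \ms B\otimes\ms B\to\ms C/\ms B
\]
given by the unit and the multiplication. Thus $\mc S$ is closed in the Grassmannian and of finite presentation over $A$. We keep the names $\ms B$ and $\ms C$ for the restrictions to $\mc S$.

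For $z\in\mc P(R)$ we define
\[
\pi(z):=R[z_{r+1},\ldots,z_n].
\]
This subalgebra is spanned by the $p^s$ reduced monomials in $z_{r+1},\ldots,z_n$, which are part of a basis of $C_R$. We thus obtain a morphism $\pi\colon\mc P\to\mc S$. Note also that $(z_1,\ldots,z_r)$ is a $p$-basis of $C_R$ over $\pi(z)$.

Now let $\mc E:=\mb V(\ms C^{\oplus r}\oplus\ms B^{\oplus s})$, a vector bundle of rank $rp^n+sp^s$ over $\mc S$. Its points are
\[
\mc E(R)=\{(B,z)\in\mc S(R)\times\mc V(R): z_{r+1},\ldots,z_n\in B\}.
\]
The following observation is the key to the proof.

\begin{lemma}\label{lem: key}
If $(B,z)\in\mc E(R)$ and $z\in\mc P(R)$, then $B=\pi(z)$. Consequently, $z\mapsto(\pi(z),z)$ is an open immersion $\mc P\to\mc E$.
\end{lemma}

\begin{proof}
The submodule $\pi(z)\subset B$ is a direct summand of $C_R$, hence of $B$. Both $\pi(z)$ and $B$ are projective of rank $p^s$, so they are equal. Therefore $z\mapsto(\pi(z),z)$ identifies $\mc P$ with the preimage of the open subscheme $\mc P\subset\mc V$ under the projection $\mc E\to\mc V$.
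\end{proof}

\subsection{Representability}
The inclusion $\Y(R)\subset\mc S(R)$ is a case of the next standard fact (compare \cite[Lemmas 4.4 and 4.5]{BSV}).

\begin{lemma}\label{lem: summand}
Let $B\subset C_R$ be an $R$-subalgebra such that $C_R$ is a finite projective $B$-module of rank $p^r$. Then $B\in\mc S(R)$.
\end{lemma}

\begin{proof}
For each prime $\q\subset B$, the element $1$ is non-zero in the non-zero ring $C_R\otimes_B\kappa(\q)$, so it is part of a basis of $(C_R)_\q$ over $B_\q$. Hence evaluation at $1$, $\on{Hom}_B(C_R,B)\to B$, is surjective, being so at every prime. A preimage of $1$ is a $B$-linear retraction $C_R\to B$. In particular, $B$ is a direct summand of the $R$-module $C_R$. At a geometric point $R\to k$, the module $C_k=C_R\otimes_BB_k$ is free of rank $p^r$ over the local ring $B_k$. Thus $\dim_kB_k=p^n/p^r=p^s$.
\end{proof}

\begin{proposition}\label{prop: criterion}
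For $B\in\mc S(R)$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $B\in\Y(R)$.
\item $\dim_kd(B_k)\ge s$ for every geometric point $R\to k$.
\item For every $\p\in\Spec(R)$ there are $f\in R\setminus\p$ and $z\in\mc P(R_f)$ with $B_f=\pi(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Since $B_k$ is local, $B\to B_k$ factors through $B_\q$ for some prime $\q\subset B$. So $C_k=(C_R)_\q\otimes_{B_\q}B_k$ is generated as an algebra by $B_k$ and $r$ further elements. By Lemma \ref{lem: linear parts}, $d(B_k)$ has codimension at most $r$ in $\m/\m^2$.

(ii)$\Rightarrow$(iii). Let $k$ be an algebraic closure of $\kappa(\p)$. The images of $B$ and $C_R$ span $B_k$ and $C_k$ over $k$. We can therefore choose $z_{r+1},\ldots,z_n\in B$ whose images in $C_k$ have independent linear parts, and then $z_1,\ldots,z_r\in C_R$ so that the $n$ linear parts form a basis of $\m/\m^2$. By Lemma \ref{lem: linear parts}, the morphism $z\colon\Spec(R)\to\mc V$ sends $\p$ into $\mc P$. As $\mc P$ is open, $z\in\mc P(R_f)$ for some $f\notin\p$, and then $B_f=\pi(z)$ by Lemma \ref{lem: key}.

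(iii)$\Rightarrow$(i). The elements $f$ provided by (iii) generate the unit ideal of $R$, hence that of $B$. For each of them, $(C_R)_f$ has the $p$-basis $(z_1,\ldots,z_r)$ over $B_f$. So $C_R$ is finite locally free, that is, finite projective, over $B$, and it has a $p$-basis of $r$ elements at every prime of $B$.
\end{proof}

\begin{theorem}\label{th: existence}
The image of $\pi$ is a quasi-compact open subscheme of $\mc S$, and it represents $\Y^r_{C/A}$. In particular, $\Y^r_{C/A}$ is a quasi-projective $A$-scheme, locally closed in a Grassmannian of $C$.
\end{theorem}

\begin{proof}
The image $\mc U$ of $\pi$ is quasi-compact by Lemma \ref{lem: P}. It is open by Lemma \ref{lem: key}, since $\mc E\to\mc S$ is an open map.

If $B\in\Y(R)$, then $B\in\mc S(R)$ by Lemma \ref{lem: summand}, and the corresponding morphism $\Spec(R)\to\mc S$ lands in $\mc U$ by Proposition \ref{prop: criterion}.(iii). Conversely, let $B\in\mc U(R)$ and let $R\to k$ be a geometric point. The fiber of $\pi$ over $B_k\in\mc U(k)$ is a non-empty open subscheme of an affine space over $k$, so it has a $k$-point $z$. The vectors $dz_{r+1},\ldots,dz_n\in d(B_k)$ are independent by Lemma \ref{lem: linear parts}. Hence $B\in\Y(R)$ by Proposition \ref{prop: criterion}.
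\end{proof}

\subsection{Geometric properties}
We now know that $\pi\colon\mc P\to\Y$ is surjective, and that $\mc P$ is open in two vector bundles: $\mc V$, of rank $np^n$ over $\Spec(A)$, and $\mc E|_\Y$, of rank $rp^n+sp^s$ over $\Y$.

\begin{theorem}\label{th: smooth}
The scheme $\Y^r_{C/A}$ is smooth over $A$, and its fibers are geometrically irreducible of dimension $(p^n-p^{n-r})(n-r)$. It is irreducible whenever $\Spec(A)$ is.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop: criterion}.(iii) to the universal subalgebra over the affine open subschemes of $\Y$. It shows that $\Y$ is covered by open subschemes $W$ on which $\pi$ has a section $\sigma\colon W\to\mc P$. Let $N\subset R$ be an ideal with $N^2=0$, and let $y\in W(R/N)$. Being open in $\mc V$, the scheme $\mc P$ is smooth over $A$, so $\sigma(y)$ lifts to some $z\in\mc P(R)$. Then $\pi(z)$ lifts $y$, and it belongs to $W(R)$ because $\Spec(R)$ and $\Spec(R/N)$ have the same points. Moreover $W$ is locally of finite presentation, as it is open in $\mc S$. So each $W$ is smooth over $A$, and so is $\Y$.

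Let $A\to k$ be a homomorphism to any field. By Lemma \ref{lem: P}, $\mc P_k$ is a non-empty open subscheme of $\mb A^{np^n}_k$. Hence it is irreducible, and so is its image $\Y_k$. Since $\mc P_k$ is also open in a vector bundle of rank $rp^n+sp^s$ over $\Y_k$, we get
\[
\dim\Y_k=np^n-(rp^n+sp^s)=s(p^n-p^s).
\]

If $\Spec(A)$ is irreducible, then so are $\mc V$, its non-empty open subscheme $\mc P$, and the image $\Y$ of $\mc P$.
\end{proof}

It remains to treat homogeneity. Suppose that $A=k$ is a field and that the extension is {\em split}, that is, $C$ is the algebra \eqref{eq: truncated}. Let $x_i$ be the class of $X_i$ and put $B_0:=\pi(x)=k[x_{r+1},\ldots,x_n]$. Let $\mathbf G(R)$ be the group of $R$-algebra automorphisms of $C_R$ that map $\m_R$ onto itself, and let $\mathbf H(R)$ be the stabilizer of $(B_0)_R$ in $\mathbf G(R)$. These are closed subgroups of the general linear group of $C$. As usual, $\mathbf G/\mathbf H$ is the fppf sheaf associated with $R\mapsto\mathbf G(R)/\mathbf H(R)$.

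\begin{theorem}\label{th: homogeneous}
In the split case, $\tau\mapsto\tau(B_0)$ induces an isomorphism $\mathbf G/\mathbf H\cong\Y^r_{C/k}$.
\end{theorem}

\begin{proof}
The map $\mathbf G(R)/\mathbf H(R)\to\Y(R)$ is injective by the definition of $\mathbf H$. So it suffices to show that each $B\in\Y(R)$ is in the image locally on $\Spec(R)$, and by Proposition \ref{prop: criterion} we may assume that $B=\pi(z)$. Subtracting constants from the $z_i$ gives another $p$-basis with the same image under $\pi$. We may thus assume that $z_i\in\m_R$, so that $z_i^p=0$. Then $x_i\mapsto z_i$ defines an endomorphism $\tau$ of $C_R$ which takes a basis to a basis and preserves both summands of $C_R=R\oplus\m_R$. Hence $\tau\in\mathbf G(R)$, and it maps $(B_0)_R$ onto $B$.
\end{proof}

This completes the proof of the result stated in the Introduction.

\begin{remark}
The argument gives a little more. For any field $k$ over $A$, the scheme $\mc P_k$ is birational both to $\Y_k\times\mb A_k^{rp^n+sp^s}$ and to $\mb A_k^{np^n}$. So $\Y_k$ is stably rational over $k$, whether or not $k\subset C_k$ is split.
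\end{remark}

\section{Flat subextensions}\label{sec: flat}

Andr\'e proved that an intermediate ring over which $C$ is projective is automatically one over which $C$ is Galois \cite[Th\'eor\`eme 71]{Andre91}. We did not need this, but it too has a short proof. The essential point is the following form of \cite[Proposition 67]{Andre91}.

\begin{theorem}[Andr\'e]\label{th: Andre}
Let $(T,\m)$ be the ring \eqref{eq: truncated} over a field $k$, and let $(S,\n)$ be a local subring with $\n\subset\m$ such that $T$ is a free $S$-module. Then $\n$ is generated by elements $f_1,\ldots,f_t$ that are linearly independent in $\m/\m^2$. In particular, $T/\n T$ has the form \eqref{eq: truncated} with $n-t$ variables.
\end{theorem}

Call an element $f$ of a ring $Q$ {\em exact} if $\on{ann}_Q(f)=f^{p-1}Q$; this implies $f^p=0$. The next lemma is not new. It is a version of a result of Friedlander and Pevtsova \cite[Proposition 2.2]{FP}, which extends work of Carlson \cite{Carlson} and of Suslin, Friedlander and Bendel \cite{SFB} on rank varieties; see also \cite[Theorem 5.10]{AI}. We include a direct verification.

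\begin{lemma}\label{lem: perturbation}
Let $f,b,c$ be elements of a ring $Q$. If $f$ is exact and $b^p=c^p=0$, then $g:=f+bc$ is exact.
\end{lemma}

\begin{proof}
First, $\on{ann}(f^j)\subset fQ$ for $0\le j<p$, by induction on $j$. Indeed, if $j\ge1$ and $f^ju=0$, then $f^{j-1}u=f^{p-1}w$ for some $w$, so $u-f^{p-j}w\in\on{ann}(f^{j-1})$.

Put $e:=\sum_{i=0}^{p-2}f^ig^{p-2-i}$. Then $g^{p-1}-f^{p-1}=bce$. Also $ge+f^{p-1}=\sum_{i=0}^{p-1}f^ig^{p-1-i}=(g-f)^{p-1}$ in characteristic $p$, whence
\begin{equation}\label{eq: identity}
b(ge+f^{p-1})=b^pc^{p-1}=0.
\end{equation}
Suppose that $gu=0$. By \eqref{eq: identity}, $f^{p-1}bu=0$, so $bu=fv$ for some $v$. Then $f(u+cv)=gu=0$, so $u+cv=f^{p-1}w$ for some $w$. With $u':=v+bew$ we find
\[
u=g^{p-1}w-cu',\qquad gu'=b(u+cv)+bgew=b(f^{p-1}+ge)w=0.
\]
Thus $\on{ann}(g)\subset g^{p-1}Q+c\on{ann}(g)$. Iterating $p$ times gives $\on{ann}(g)\subset g^{p-1}Q$. The opposite inclusion holds since $g^p=0$.
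\end{proof}

\begin{proof}[Proof of Theorem \ref{th: Andre}]
We use induction on $n$. If $\n=0$, in particular if $n=0$, the assertion is clear. Otherwise $\n T$ is a non-zero proper ideal of $T$. It cannot be stable under all the partial derivatives $\partial_i$: if $X^\alpha$ is a reduced monomial of highest degree in a non-zero element, then $\partial^\alpha$ takes that element to a non-zero constant. Hence $\partial_if\notin\n T$ for some $i$ and some $f\in\n$. Fix an $S$-basis of $T$. One of its coordinate functions $\lambda\colon T\to S$ sends $\partial_if$ to a unit. Dividing $\lambda\circ\partial_i|_S$ by this unit, we obtain a derivation $D$ of $S$ with $D(f)=1$.

We have $f^p=0$ since $f\in\m$. Suppose that $u\in\on{ann}_S(f)$ has the form $f^{j-1}v$ with $v\in S$ and $1\le j<p$. Applying $D$ to $f^jv=0$ gives $ju=-f^jD(v)$, so $u\in f^jS$. Starting from $j=1$, we conclude that $f$ is exact in $S$. By freeness, it is exact in $T$.

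If $f$ belonged to $\m^2$, it would be a finite sum of products $bc$ with $b,c\in\m$. Subtracting them one at a time, Lemma \ref{lem: perturbation} would show that $0$ is exact in $T$, which means that $T=0$. So $f\notin\m^2$. By Lemma \ref{lem: linear parts}, $f$ is part of a $p$-basis contained in $\m$, and therefore $T/fT$ has the form \eqref{eq: truncated} with $n-1$ variables. It is a non-zero free module over $S/fS$, which is thus a local subring of it. We take $f_1=f$ and apply the inductive hypothesis to $S/fS\subset T/fT$.
\end{proof}

\begin{corollary}
Let $B\subset C_R$ be an $R$-subalgebra such that $C_R$ is a finite projective $B$-module of rank $p^r$. Then $B\subset C_R$ and $R\subset B$ are Galois, of differential ranks $r$ and $s=n-r$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem: summand}, $B\in\mc S(R)$. At a geometric point $R\to k$, Theorem \ref{th: Andre} applies to $B_k\subset C_k$. The maximal ideal of $B_k$ is nilpotent and its residue field is $k$, so $B_k=k[f_1,\ldots,f_t]$. Hence $p^s=\dim_kB_k\le p^t$, and $\dim_kd(B_k)\ge t\ge s$. The two assertions now follow from conditions (i) and (iii) of Proposition \ref{prop: criterion}.
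\end{proof}

\begin{remark}
Producing derivations of $S$ as coordinates of derivations of $T$ is a device of Yuan; see \cite[Proposition 2.9]{BSV} and the comment after it. The induction through an element $f\notin\m^2$ follows the proof of \cite[Theorem 2.10]{BSV}. The difference is that Lemma \ref{lem: perturbation} replaces Kunz's theorem, and that the single derivation $D$ replaces Harper's theorem for $S$.
\end{remark}

\end{document}
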